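\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mod}{\text{-}\mathcal{M}od}
\newcommand{\CAlg}{\mathcal{CA}\mathit{lg}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\pois}{\mathsf{pois}}
\newcommand{\uIFrob}{\mathsf{uIFrob}}
\newcommand{\uifrob}{\mathsf{uifrob}}
\newcommand{\ucom}{\mathsf{ucom}}
\newcommand{\LLL}{\mathit{LLS}}
\newcommand{\RRR}{\mathit{RLS}}

\begin{document}
\title{Poisson comodules and homotopy Frobenius algebras via the Arnold relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Quillen equivalence, due to Naef and Willwacher, between Hopf comodules over the $n$-Poisson cooperad and lax involutive $n$-Frobenius algebras. It works directly with the Arnold relations, and needs neither operadic Koszul duality nor the theory of monoidal model categories. We also show that one of the model structures in the original proof has to be replaced.
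\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq 2$, let $A$ be a unital graded commutative algebra over $\Q$, and let $\Delta\in A\otimes A$ be a $(-1)^n$-symmetric element of degree $n$. Suppose that $\Delta$ is annihilated by all elements $a\otimes 1-1\otimes a$, and that the product sends $\Delta$ to zero. Then $A$ is called a \emph{unital involutive $n$-Frobenius algebra}. The basic example is the cohomology of a parallelized $n$-manifold of finite type, with its diagonal class.

Building on work of Kriz \cite{Kriz} and Totaro \cite{Totaro}, Lambrechts and Stanley \cite{LS} studied models for configuration spaces that are obtained from $A^{\otimes r}$ by adjoining variables $\omega_{ij}$ with $d\omega_{ij}=\Delta_{ij}$. Idrissi \cite{Idrissi} showed that these form a Hopf comodule over the $n$-Poisson cooperad $\Pois_n^c$. Recently Naef and Willwacher \cite{NW} proved that a lax version of this construction is an equivalence of homotopy theories. From this they obtained a natural homotopy Frobenius structure on the cohomology of a parallelized manifold. The purpose of this note is to give a simpler proof of their equivalence.

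\subsection{Results}
Let $\ucom$, $\pois_n$ and $\uifrob_n$ be the PROPs governing unital commutative, unital $n$-Poisson and unital involutive $n$-Frobenius algebras. A module over a PROP is a dg functor from it to cochain complexes. We give $\ucom\Mod$ and $\pois_n\Mod$ the arity-wise tensor product, and $\uifrob_n\Mod$ the Day convolution. Then $\CAlg(\pois_n\Mod)$ is the category of right Hopf $\Pois_n^c$-comodules, and $\CAlg(\uifrob_n\Mod)$ is the category of lax symmetric monoidal functors on $\uifrob_n$.

A lax symmetric monoidal functor $Y$ on $\ucom$ or $\uifrob_n$ satisfies the \emph{Segal condition} if all structure maps $Y(1)^{\otimes r}\to Y(r)$ are quasi-isomorphisms. On $\uifrob_n$, such a functor is called a \emph{homotopy $\uIFrob_n$-algebra}. A Hopf comodule is of \emph{configuration space type} \cite{W} if its homotopy coinduction along $\pois_n\to\ucom$ satisfies the Segal condition.

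\begin{thm}[{Naef--Willwacher \cite[Theorem 1]{NW}}]\label{thm:main}
There are bimodules $\LLL$ and $\RRR$ for which the functors
\[
L=\LLL\circ_{\pois_n}(-)\colon\ \pois_n\Mod\rightleftarrows\uifrob_n\Mod\ \colon R=\RRR\circ_{\uifrob_n}(-)
\]
have the following properties.
\begin{enumerate}
\item The pair $(L,R)$ is a Quillen equivalence.
\item The functor $L$ is strong symmetric monoidal, and $(L,R)$ induces a Quillen equivalence
\[
\CAlg(\pois_n\Mod)\rightleftarrows\CAlg(\uifrob_n\Mod).
\]
\item A Hopf comodule $X$ is of configuration space type if and only if $LX$ is a homotopy $\uIFrob_n$-algebra. An object $Y\in\CAlg(\uifrob_n\Mod)$ is a homotopy $\uIFrob_n$-algebra if and only if $RY$ is of configuration space type.
\end{enumerate}
\end{thm}

In all four categories the weak equivalences are the quasi-isomorphisms, and we take the fibrations to be the surjections. The proof in \cite{NW} uses the same weak equivalences but other fibrations. We prove (1) for that choice as well (Proposition \ref{prop:mixed}). In (2) a change is forced, because the model structure on $\CAlg(\uifrob_n\Mod)$ asserted in \cite[Section 2.4]{NW} does not exist (Proposition \ref{prop:no model}). The one we use also appears in \cite[Section 7.1]{NW}, and the underlying $\infty$-categories are unaffected.

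Let us compare the two proofs. The functors $L$ and $R$ are those of \cite{NW}. So are the ideas of testing monoidality after forgetting differentials, and of filtering by arity. The proof in \cite{NW} takes three further inputs from the literature: the Hopf comodule structure of the Lambrechts--Stanley model, Koszul duality between the commutative and Lie operads, and admissibility theorems for operads in monoidal model categories. We need none of them. Both PROPs are described here by algebras on generators $\omega_{ij}$ and $\Delta_{ij}$, and the Lie operad does not appear. The structure of $R$ is then checked on generators, and $L$ is obtained formally. The equivalence comes down to the observation that, in the relevant complex,
\[
\text{every cocycle has the form }\ \omega_{ij}u+\Delta_{ij}v,\ \text{ and is then equal to }\ d(\omega_{ij}v).
\]
This is Lemma \ref{lem:key}, which replaces Koszul duality. It is a variant of the classical contraction of the Orlik--Solomon complex by multiplication with a generator \cite[Section 3.1]{OT}. The grading by partitions that we use throughout is also classical, see \cite{OT,Totaro}. Finally, both functors preserve all quasi-isomorphisms and $R$ preserves surjections, so the model categorical statements need no cell attachments or admissibility criteria.

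\subsection*{Structure of the paper}
Section \ref{sec:background} unwinds the definitions, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Appendix \ref{sec:mixed} treats the model structures of \cite{NW} and is not used elsewhere.

\section{Notation, the two PROPs and model structures}\label{sec:background}
\subsection{Notation}
Complexes are rational, cohomologically graded and unbounded, and the Koszul sign rule applies. We evaluate PROPs and modules on finite sets, and $\mathsf p(T,S)$ is the space of operations with inputs $S$ and outputs $T$. Thus $\ucom(T,S)=\Q[T^S]$, and a $\ucom$-module is a functor from finite sets to complexes. We write $f_*$ for the action of a map $f$. The complex of module maps of all degrees is denoted by $\Hom$. Our PROPs have zero differential, so the differential of a module is a module map of degree one. We use the morphisms
\[
\iota\colon\ucom\to\uifrob_n,\qquad j\colon\pois_n\to\ucom,
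\]
and we write $U$ for restriction along $\ucom\to\pois_n$.

For a partition $\pi$ of $S$, let $S/\pi$ be the set of blocks. We write $q_\pi$ both for the map $S\to S/\pi$ and for its action on modules. We write $\pi\leq\rho$ if $\pi$ refines $\rho$, and $\vee$ for the finest common coarsening. The partition into singletons is $0$, and the partition that joins only $i$ and $j$ is $ij$. A monomial in symbols indexed by pairs of elements of $S$ defines a graph on $S$, with one edge for each factor. The \emph{support} of the monomial is the partition of $S$ into the components of this graph.

\subsection{The Poisson PROP}
We use the standard presentation of the Hopf cooperad $\Pois_n^c$, see \cite{Cohen,Sinha}. The algebra $E(S):=\Pois_n^c(S)$ is the graded commutative algebra on generators $\omega_{ij}$ of degree $n-1$, for $i,j\in S$, with relations $\omega_{ii}=0$, $\omega_{ji}=(-1)^n\omega_{ij}$ and
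\begin{equation}\label{equ:arnold}
\omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}=0 .
\end{equation}
The case $k=i$ reads $\omega_{ij}^2=0$. For $f\colon S\to T$ put $E_f=\bigotimes_{t\in T}E(f^{-1}t)$. This is the quotient of $E(S)$ by the $\omega_{ij}$ with $f(i)\neq f(j)$. The cocomposition is the algebra map
\begin{equation}\label{equ:cocomp}
f^\sharp\colon E(S)\to E_f\otimes E(T),\qquad \omega_{ij}\mapsto\omega_{ij}\otimes1+1\otimes\omega_{f(i)f(j)} .
\end{equation}
We have $\pois_n(T,S)=\bigoplus_f E_f^*$. Hence a $\pois_n$-module is a family of complexes $X(S)$ with coassociative and counital coactions $f^\sharp\colon X(S)\to E_f\otimes X(T)$. On a tensor product one multiplies the two factors $E_f$, and on $UX$ one applies the augmentation of $E_f$. In particular $U$ is strong symmetric monoidal.

The relations respect supports. So $E(S)=\bigoplus_\pi E_\pi$, where $E_\pi$ is spanned by the monomials of support $\pi$, and $E_f$ is the sum of those $E_\pi$ for which $f$ factors through $q_\pi$. Therefore, as a $\ucom$-module,
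\begin{equation}\label{equ:pois free}
\pois_n(-,S)=\bigoplus_\pi\ucom(-,S/\pi)\otimes E_\pi^*,
\end{equation}
with generators $E_\pi^*\subset E_{q_\pi}^*\subset\pois_n(S/\pi,S)$.

\begin{lemma}\label{lem:arnold}
If $\pi$ joins two distinct elements $i$ and $j$, then $E_\pi\subset\omega_{ij}E(S)$, and hence $\omega_{ij}E_\pi=0$. In particular, a monomial whose graph has a cycle is zero.
\end{lemma}
\begin{proof}
Take a monomial of support $\pi$ and a shortest path $i,k,l,\dots,j$ in its graph. If the path has at least two edges, use \eqref{equ:arnold} to rewrite $\omega_{ik}\omega_{kl}$. Both resulting monomials contain $\omega_{il}$, and so have a shorter path from $i$ to $j$. Conclude by induction.
\end{proof}

\subsection{The Frobenius PROP}
The properad $\uIFrob_n$ has a one-dimensional space of operations in each biarity with at least one output. Compositions of generators along trees are nonzero, and those of positive genus vanish. A basis of $\uifrob_n(T,S)$ is thus indexed by the partitions of $T\sqcup S$ all of whose blocks meet $T$. In other words,
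\begin{equation}\label{equ:frob free}
\uifrob_n(T,-)=\bigoplus_\pi D_\pi\otimes\ucom(T/\pi,-),\qquad D(T):=\uifrob_n(T,\emptyset)=\bigoplus_\pi D_\pi,
\end{equation}
where $\pi$ runs over the partitions of $T$ and each $D_\pi$ is a line. The module $D$ is the unit for Day convolution.

Induction $\iota_!$ is strong symmetric monoidal for Day convolution, like any left Kan extension along a strong symmetric monoidal functor \cite[Proposition 1]{DS}. On $\ucom\Mod$, Day convolution is the arity-wise product, because both preserve colimits in each variable and $\Q[T^{S\sqcup S'}]=\Q[T^S]\otimes\Q[T^{S'}]$. So the restriction $\iota^*$ is lax symmetric monoidal. That is, for $\uifrob_n$-modules $Y,Y'$ there are products
\[
Y(T)\otimes Y'(T)\to(Y\otimes Y')(T),\qquad y\otimes y'\mapsto yy',
\]
natural in the finite set $T$. They make $D(T)$ a graded commutative algebra and $Y(T)$ a $D(T)$-module, and they are $D(T)$-bilinear.

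Let $\Delta_{ij}\in D(T)$ be the image of $\Delta\in D(\{1,2\})$ under $1\mapsto i$, $2\mapsto j$. Then
\[
f_*(\Delta_{ij}y)=\Delta_{f(i)f(j)}f_*y,\qquad \Delta_{ji}=(-1)^n\Delta_{ij},\qquad \Delta_{ii}=0 .
\]
A monomial in the $\Delta_{ij}$ of support $\pi$ spans $D_\pi$ if its graph is a forest, and vanishes otherwise. For $i\neq j$, the Frobenius relation says that multiplication by $\Delta_{ij}$ is a product followed by a coproduct:
\begin{equation}\label{equ:frob}
\Delta_{ij}\colon\ Y(T)\xrightarrow{\ q_{ij}\ }Y(T/ij)\xrightarrow{\ \delta_{ij}\ }Y(T).
\end{equation}

\subsection{Induction and coinduction}
For $A\in\{D,E\}$ and a $\ucom$-module $W$, put
\[
(A\odot W)(S)=\bigoplus_\pi A_\pi\otimes W(S/\pi),\qquad a\cdot w:=a\otimes q_\pi w\quad(a\in A_\pi,\ w\in W(S)).
\]
The elements $a\cdot w$ span, because $q_\pi$ has a section. Since $A_\sigma A_\pi\subset A_{\sigma\vee\pi}$, the rule $a'(a\cdot w)=(a'a)\cdot w$ defines an action of $A(S)$. By \eqref{equ:frob free} and the Yoneda lemma, $\iota_!W=D\odot W$, with this action of $D(S)$.

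\begin{lemma}\label{lem:delta}
The coproducts $\delta_{ij}$ are injective on $\iota_!W$.
\end{lemma}
\begin{proof}
Let $\bar\sigma$ be a partition of $T/ij$, and let $\sigma$ be its preimage in $T$. Lift the edges of a forest of support $\bar\sigma$ to get a monomial $m\in D(T)$. Then $\Delta_{ij}m$ is a forest of support $\sigma$, and $\delta_{ij}q_{ij}(m\cdot w)=\Delta_{ij}m\cdot w$. So $\delta_{ij}$ maps the summand indexed by $\bar\sigma$ isomorphically onto the one indexed by $\sigma$.
\end{proof}

\begin{lemma}\label{lem:cofree}
The coactions $f^\sharp(a\cdot w)=f^\sharp(a)\cdot f_*w$ make $E\odot W$ a $\pois_n$-module. The functor $E\odot-$ is right adjoint to $U$, with counit the projection $\epsilon$ onto the summand $\pi=0$. Its lax monoidal structure is
\[
(a\cdot w)\otimes(a'\cdot w')\mapsto(-1)^{|w||a'|}aa'\cdot(w\otimes w').
\]
\end{lemma}
\begin{proof}
Let $a$ be a monomial of support $\sigma$. Then $f^\sharp(a)=\pm a_1\otimes a_2$, where $a_1$ collects the edges inside the fibers of $f$, and $a_2$ collects the images of the other edges. If $a_2$ has support $\sigma'$, then $q_{\sigma'}f$ factors through $q_\sigma$. So the coaction is well defined, and $E\odot W$ is a quotient of the module $E\otimes j^*W$.

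The right adjoint of $U$ takes the value $\Hom_{\ucom}(\pois_n(-,S),W)$ on $S$. By \eqref{equ:pois free} this is $\bigoplus_\pi E_\pi\otimes W(S/\pi)$. The map from $(E\odot W)(S)$ to it that is adjoint to $\epsilon$ has the components $(\mathrm{pr}_{E_\pi}\otimes\epsilon)q_\pi^\sharp$. By the formula for $f^\sharp(a)$, such a component sends $a\cdot w$ to $a\otimes q_\pi w$ if $\sigma=\pi$, and to zero otherwise. Hence this map is the identity.

Finally, the displayed product is a module map since \eqref{equ:cocomp} is multiplicative. Its composite with $\epsilon$ is $\epsilon\otimes\epsilon$, and this characterizes the lax monoidal structure.
\end{proof}

\subsection{Model structures}\label{sec:model}
Modules over a small dg category carry two cofibrantly generated model structures whose weak equivalences are the quasi-isomorphisms, see \cite[Theorem 3.2]{Keller}. In the \emph{projective} one the fibrations are the surjections, and in the \emph{injective} one the cofibrations are the injections.

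We recall the transfer principle \cite[2.5 and 2.6]{BM}. Let $G$ be a right adjoint from a locally presentable category to a cofibrantly generated model category, with left adjoint $F$. The weak equivalences and fibrations created by $G$ form a model structure if all transfinite composites of pushouts of maps $F(u)$, with $u$ a generating acyclic cofibration, are weak equivalences. This condition holds if all objects are fibrant and have functorial path objects. A commutative algebra $A$ in either of our module categories is projectively fibrant and has the path object $A\otimes\Q[t,dt]$. So the projective structures transfer to $\CAlg(\pois_n\Mod)$ and $\CAlg(\uifrob_n\Mod)$.

The injective structure serves only to define homotopy coinduction. Let $j_*$ be the right adjoint of $j^*$. The homotopy coinduction of $X\in\CAlg(\pois_n\Mod)$ is the algebra $j_*X'$, where $X\to X'$ is a quasi-isomorphism of algebras and $X'$ is injectively fibrant as a module. Such an $X'$ is produced by the small object argument. Indeed, for an injective quasi-isomorphism $u$, a pushout of $\Sym(u)$ has in each arity the form $A\to A\otimes\Sym(Z)$ with $Z$ an acyclic complex, and so is a quasi-isomorphism.

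\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{The right adjoint $R$}
For a $\uifrob_n$-module $Y$, define the graded $\pois_n$-module $RY=E\odot\iota^*Y$. Let $\Lambda(S)$ be the graded commutative algebra on symbols $\omega_{ij}$ and $\Delta_{ij}$, subject only to $(-1)^n$-symmetry and to vanishing for $i=j$. Let $\partial$ be the derivation of $\Lambda(S)$ with
\[
\partial\omega_{ij}=\Delta_{ij},\qquad\partial\Delta_{ij}=0 .
\]
Write $[i]$ for the block of $i$ in $\pi$. We let $\Delta_{ij}$ act on the summand $E_\pi\otimes Y(S/\pi)$ as $1\otimes\Delta_{[i][j]}$, so that $\Delta_{ij}(a\cdot y)=a\cdot\Delta_{ij}y$. No sign occurs, as $n(n-1)$ is even. This makes $RY(S)$ a $\Lambda(S)$-module, and we put $b\cdot y:=b(1\cdot y)$ for $b\in\Lambda(S)$. Multiples of $\omega_{ij}$ lie in the summands with $[i]=[j]$, and therefore
\begin{equation}\label{equ:slide}
\omega_{ij}(\Delta_{ki}-\Delta_{kj})=0\quad\text{on }RY(S).
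\end{equation}

\begin{prop}\label{prop:R}
The formula $\partial(b\cdot y)=(\partial b)\cdot y$ defines a natural square-zero endomorphism of $RY$. With the differential $d_Y+\partial$, the functor $R\colon\uifrob_n\Mod\to\pois_n\Mod$ is a lax symmetric monoidal dg functor.
\end{prop}
\begin{proof}
Since $\partial\Delta_{ij}=0$, it is enough to define $\partial$ on the elements $a\cdot y$ with $a$ a polynomial in the $\omega_{ij}$. There are two kinds of relations among these. The first is \eqref{equ:arnold}. The derivation $\partial$ sends its left-hand side to the cyclic sum of $\omega_{ij}(\Delta_{ki}-\Delta_{kj})$, which acts as zero by \eqref{equ:slide}. The second is that $a\cdot y=0$ if $a$ is a monomial of support $\pi$ and $q_\pi y=0$. In that case $(\partial a)\cdot y$ is a sum of terms $\pm a'\otimes\Delta_{[i][j]}q_{\pi'}y$, where $a'$ has support $\pi'$ and $\pi'\vee ij=\pi$. Each term vanishes, either because $[i]=[j]$ or by \eqref{equ:frob}.

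So $\partial$ is well defined. It squares to zero. It is natural for module maps of every degree, and in particular anticommutes with $d_Y$.

Put $f^\sharp\Delta_{ij}=1\otimes\Delta_{f(i)f(j)}$. Then $f^\sharp(b\cdot y)=f^\sharp(b)\cdot f_*y$ for all $b\in\Lambda(S)$, and the identity $f^\sharp\partial=(1\otimes\partial)f^\sharp$ is evident on generators. So $\partial$ is a map of $\pois_n$-modules.

Finally, the lax monoidal structures of $\iota^*$ and $E\odot-$ compose to
\[
(b\cdot y)\otimes(b'\cdot y')\mapsto(-1)^{|y||b'|}bb'\cdot(yy').
\]
By bilinearity this formula holds for all $b,b'\in\Lambda(S)$. It is a chain map because $\partial$ is a derivation. The unit $1\cdot1\in RD(S)$ is a cocycle.
\end{proof}

\subsection{The left adjoint $L$}
\begin{prop}\label{prop:L}
The dg functor $R$ has a left adjoint of the form
\[
LX=(D\odot UX,\ d_X-\tau),
\]
where $\tau$ maps each summand $D_\pi\otimes X(S/\pi)$ into summands with strictly coarser partitions. The functor $L$ is strong symmetric monoidal, and $Lj^*=\iota_!$.
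\end{prop}
\begin{proof}
On graded modules, Lemma \ref{lem:cofree} shows that $R$ has the left adjoint $L=\iota_!U$. The unit $\eta\colon X\to RLX$ is the module map with $\epsilon\eta(x)=1\cdot x$. Let $\tau\colon LX\to LX$ be the adjoint of $\partial\eta$, so that $R(\tau)\eta=\partial\eta$. Like $\partial$ and $\eta$, it is natural for module maps of every degree, and so it anticommutes with $d_X$.

If $\phi=R(\Phi)\eta$ is the adjoint of $\Phi\colon LX\to Y$, then
\[
\partial\phi=(-1)^{|\Phi|}R(\Phi)\partial\eta=(-1)^{|\Phi|}R(\Phi\tau)\eta .
\]
Taking $\Phi=\tau$ gives $\tau^2=0$, so $d_X-\tau$ is a differential. The same formula shows that the bijection $\Hom(LX,Y)\cong\Hom(X,RY)$ commutes with the differentials. Thus $L$ is a dg left adjoint.

We have $\tau(1\cdot x)=\epsilon\partial\eta(x)\in\sum_{i,j}\Delta_{ij}LX(S)$. The map $\tau$ is $D(S)$-linear, and $\Delta_{ij}D_\pi=0$ when $\pi$ joins $i$ and $j$. So $\tau$ strictly coarsens partitions. If $X=j^*W$, then $\eta(x)=1\cdot(1\cdot x)$, whence $\partial\eta=0$ and $\tau=0$.

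By Proposition \ref{prop:R} and adjunction we obtain chain maps $L(X\otimes X')\to LX\otimes LX'$ and $L\Q\to D$, which make $L$ oplax symmetric monoidal. On graded modules these are the structure maps of the strong symmetric monoidal functor $\iota_!U$. Hence they are isomorphisms.
\end{proof}

By their formulas, $L$ and $R$ commute with colimits and with tensoring by complexes. They are therefore the tensor products with the bimodules
\[
\LLL(T,S)=L(\pois_n(-,S))(T),\qquad\RRR(T,S)=R(\uifrob_n(-,S))(T).
\]

\subsection{The Quillen equivalences}
Let $W$ be a $\ucom$-module, and put $V=(R\iota_!W)(S)$. Then
\[
V=\bigoplus_\rho V_\rho,\qquad V_\rho=\bigoplus_{\pi\leq\rho}E_\pi\otimes D_{\rho/\pi}\otimes W(S/\rho),
\]
where $\rho/\pi$ is the partition of $S/\pi$ induced by $\rho$. The summand $V_\rho$ is spanned by the elements $b\cdot w$, with $w\in W(S)$ and $b\in\Lambda(S)$ a monomial of support $\rho$. Since $\partial$ does not change the graph of a monomial, each $V_\rho$ is a subcomplex. We have $V_0=W(S)$.

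\begin{lemma}\label{lem:key}
The complex $V_\rho$ is acyclic for $\rho\neq0$.
\end{lemma}
\begin{proof}
Choose $i\neq j$ in one block of $\rho$, and write $\omega=\omega_{ij}$ and $\Delta=\Delta_{ij}$. Let $V'$ be the sum of the $V_\sigma$ with $\sigma\vee ij=\rho$. We claim:
\begin{enumerate}
\item[(a)] $V_\rho=\omega V'+\Delta V'$.
\item[(b)] If $u,v\in V$ and $\omega u+\Delta v=0$, then $\omega v=0$.
\end{enumerate}

For (a), consider the summand of $V_\rho$ indexed by $\pi$. If $\pi$ joins $i$ and $j$, it lies in $\omega V$ by Lemma \ref{lem:arnold}. Otherwise $D_{\rho/\pi}$ is spanned by a forest containing the edge $[i][j]$, so the summand lies in $\Delta V$. As $\omega$ and $\Delta$ map $V_\sigma$ to $V_{\sigma\vee ij}$, this proves (a).

For (b), decompose $V=\bigoplus_\pi E_\pi\otimes(\iota_!W)(S/\pi)$. The element $\omega u$ lies in the summands with $[i]=[j]$. The operator $\Delta$ kills these summands and preserves the others. Hence $\Delta v_\pi=0$ for every component $v_\pi$ of $v$. If $[i]=[j]$, then $\omega v_\pi=0$ by Lemma \ref{lem:arnold}. If not, then \eqref{equ:frob} and Lemma \ref{lem:delta} give $(1\otimes q_{[i][j]})v_\pi=0$, and so $\omega v_\pi=(\omega\otimes q_{[i][j]})v_\pi=0$.

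Now let $z\in V_\rho$ be a cocycle, and write $z=\omega u+\Delta v$ with $u,v\in V'$. Then
\[
0=dz=(-1)^{n-1}\omega\,du+\Delta\bigl(u+(-1)^ndv\bigr).
\]
By (b) we get $\omega u=(-1)^{n-1}\omega\,dv$. This says that $z=d(\omega v)$.
\end{proof}

\begin{prop}\label{prop:equiv}
The functors $L$ and $R$ preserve quasi-isomorphisms. The unit and the counit of the adjunction are quasi-isomorphisms on all modules.
\end{prop}
\begin{proof}
The operator $\tau$ lowers the number of blocks of $\pi$. The operator $\partial$ raises it, because nonzero monomials in $E(S)$ are forests. So $LX(S)$ and $RY(S)$ have natural finite filtrations whose graded pieces are sums of shifts of the complexes $X(S/\pi)$ and $Y(S/\pi)$, respectively. Hence $L$ and $R$ preserve quasi-isomorphisms. In $RY(S)$, one piece is $Y(S)$ itself and the others involve smaller sets. By induction on $|S|$, the functor $R$ also reflects quasi-isomorphisms.

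The complex $RLX(S)$ is $V=\bigoplus_\rho V_\rho$ for $W=UX$, with the differential perturbed by the term $\tau$, which strictly coarsens $\rho$. So the projection onto $V_0=X(S)$ is a chain map, and it is left inverse to $\eta$. Its kernel has a finite filtration with graded pieces $V_\rho$ for $\rho\neq0$, and these are acyclic by Lemma \ref{lem:key}. Thus $\eta$ is a quasi-isomorphism.

By a triangle identity, $R$ sends the counit to a quasi-isomorphism. So the counit is one.
\end{proof}

The functor $R$ preserves surjections and quasi-isomorphisms, so it is right Quillen. By Proposition \ref{prop:equiv}, a map $LX\to Y$ is a quasi-isomorphism if and only if its adjoint $X\to RY$ is. This proves (1). Since $L$ is strong symmetric monoidal, the adjunction lifts to commutative algebras, with the same underlying functors, unit and counit. The same argument then proves (2).

\subsection{The Segal conditions}
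\begin{prop}\label{prop:segal}
For $X\in\CAlg(\pois_n\Mod)$, the homotopy coinduction of $X$ is weakly equivalent to $\iota^*LX$ in $\CAlg(\ucom\Mod)$.
\end{prop}
\begin{proof}
As $L$ preserves quasi-isomorphisms, we may assume that $X$ is injectively fibrant. By Proposition \ref{prop:L} we have $Lj^*\ucom(-,S)=\uifrob_n(-,S)$. So applying $L$ to morphisms gives a chain map
\[
\theta\colon(j_*X)(S)=\Hom\bigl(j^*\ucom(-,S),X\bigr)\longrightarrow\Hom\bigl(\uifrob_n(-,S),LX\bigr)=LX(S).
\]
Both complexes compute morphisms in the derived categories: the first because $X$ is injectively fibrant, the second because its source is representable. By Proposition \ref{prop:equiv}, $L$ is an equivalence of derived categories. Hence $\theta$ is a quasi-isomorphism.

Evaluation at the identity of $S$ identifies $j_*X$ with the subalgebra of $UX$ on which all operations containing a bracket vanish. Under this identification $\theta(x)=1\cdot x$. So $\theta$ is the restriction of the unit $UX\to\iota^*\iota_!UX$, and is a morphism of algebras in $\ucom\Mod$.
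\end{proof}

The Segal condition is invariant under quasi-isomorphisms, and an algebra $Y$ has the same Segal maps as $\iota^*Y$. So Proposition \ref{prop:segal} gives the first statement of (3). The second follows by taking $X=RY$, since $LRY\to Y$ is a quasi-isomorphism of algebras. Theorem \ref{thm:main} is proved.\hfill\qed

\appendix
\section{The mixed model structure}\label{sec:mixed}
In \cite{NW}, the category $\pois_n\Mod$ has the injective structure. The category $\uifrob_n\Mod$ has the \emph{mixed} structure, transferred along $\iota^*$ from the injective structure on $\ucom\Mod$. The transfer principle applies because $\iota_!=D\odot-$ preserves injective quasi-isomorphisms.

\begin{prop}\label{prop:mixed}
The pair $(L,R)$ is also a Quillen equivalence between the injective structure on $\pois_n\Mod$ and the mixed structure on $\uifrob_n\Mod$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:equiv}, we only need to show that $L$ sends an inclusion $X\subset X'$ to a cofibration. Let $X_k\subset X'$ be generated by $X$ and the $X'(S)$ with $|S|<k$. Then $X_0=X$ and $\bigcup_kX_k=X'$. The quotient $X_{k+1}/X_k$ is generated in arity $k$ and vanishes in lower arities. By \eqref{equ:pois free}, all operations containing a bracket act on it as zero.

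We may thus assume that $X'/X=j^*W$. Then $\tau$ maps $LX'$ into $LX$. So $W'=1\cdot X'+LX$ is a dg $\ucom$-submodule of $LX'$, with $W'/LX=W$. In the square
\[
\begin{tikzcd}
\iota_!\iota^*LX\ar{r}\ar{d}&\iota_!W'\ar{d}\\
LX\ar{r}&LX'
\end{tikzcd}
\]
both rows are injective, and the induced map of cokernels is the identity of $\iota_!W$. Hence the square is a pushout. Its top row is a cofibration, and so is its bottom row.
\end{proof}

The last proposition of \cite[Section 2.4]{NW} asserts that the mixed structure transfers further to commutative algebras. This is not the case.

\begin{prop}\label{prop:no model}
There is no model structure on $\CAlg(\uifrob_n\Mod)$ whose weak equivalences and fibrations are those of the mixed structure.
\end{prop}
\begin{proof}
Suppose there is one. Let $Z$ be an acyclic $\ucom$-module, let $M$ be a $\uifrob_n$-module, and let $A=D\oplus M$ be the square-zero extension. The map $D\to\Sym(\iota_!Z)$ is an acyclic cofibration. Hence so is its pushout $A\to A\otimes\Sym(\iota_!Z)$. The cokernel has the direct summand $M\otimes\iota_!Z$, which must therefore be acyclic. We construct $M$ and $Z$ for which it is not.

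Let $C=\ucom(-,\{1,2\})$, so that $C(T)$ has a basis $e_{ab}$ with $a,b\in T$. Put $v_{ab}=e_{ab}-e_{ba}$, take $T=\{1,2,3\}$, and let
\[
\xi=\Delta_{12}\cdot v_{13}+\Delta_{23}\cdot v_{21}+\Delta_{31}\cdot v_{32}\in(\iota_!C)(T).
\]
The element $\Delta_{ij}\cdot v_{ik}$ is $(-1)^n$-symmetric in $i$ and $j$, and vanishes if two of $i,j,k$ coincide. So for a map $g\colon T\to T$ we have $g_*\xi=\pm\xi$ if $g$ is bijective, and $g_*\xi=0$ otherwise. Let $M$ be the quotient of $\iota_!C$ by the submodule generated by $\xi$.

Day convolution is right exact and $\iota_!$ is strong monoidal. So for any $\ucom$-module $W$, the complex $(M\otimes\iota_!W)(T)$ is the quotient of $\iota_!(C\otimes W)(T)$ by the span of the elements $m(g_*\xi)w$, with $m\in D(T)$ and $w\in W(T)$. Consider the part that is linear in the $\Delta_{ij}$ and antisymmetric in the two inputs of $C$. It is a natural direct summand, and up to a shift it equals
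\[
N(W)=\operatorname{coker}\bigl(W(T)\to W(T/12)\oplus W(T/23)\oplus W(T/31)\bigr).
\]

Now let $W(S)$ be the space of $\Q$-valued functions on the subsets of $S$ that vanish on $\emptyset$ and on $S$, with $(f_*\varphi)(B)=\varphi(f^{-1}B)$. Let $W'\subset W$ be the submodule of additive functions. Each proper nonempty subset of $T$ is pulled back from exactly one $T/ij$, so $N(W)=0$. On the other hand $\dim W'(T)=2$ and $\dim W'(T/ij)=1$, so $N(W')\neq0$. Hence $N$ sends the acyclic complex $Z=(W'\to W\to W/W')$ to a complex that is not acyclic.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BM} C. Berger and I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. \textbf{78} (2003), 805--831.

\bibitem{Cohen} F. R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

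\bibitem{DS} B. Day and R. Street, \emph{Kan extensions along promonoidal functors}, Theory Appl. Categ. \textbf{1} (1995), 72--77.

\bibitem{Idrissi} N. Idrissi, \emph{The Lambrechts--Stanley model of configuration spaces}, Invent. Math. \textbf{216} (2019), 1--68.

\bibitem{Keller} B. Keller, \emph{On differential graded categories}, in: International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006, 151--190.

\bibitem{Kriz} I. Kriz, \emph{On the rational homotopy type of configuration spaces}, Ann. of Math. (2) \textbf{139} (1994), 227--237.

\bibitem{LS} P. Lambrechts and D. Stanley, \emph{A remarkable DGmodule model for configuration spaces}, Algebr. Geom. Topol. \textbf{8} (2008), 1191--1222.

\bibitem{NW} F. Naef and T. Willwacher, \emph{Homotopy Frobenius structures on the cohomology of a manifold}, arXiv:2606.28466, 2026.

\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

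\bibitem{Sinha} D. Sinha, \emph{The (non-equivariant) homology of the little disks operad}, in: Operads 2009, S\'emin. Congr. 26, Soc. Math. France, 2013; arXiv:math/0610236.

\bibitem{Totaro} B. Totaro, \emph{Configuration spaces of algebraic varieties}, Topology \textbf{35} (1996), 1057--1067.

\bibitem{W} T. Willwacher, \emph{Models for configuration spaces of points via obstruction theory I}, arXiv:2302.07369, 2023.

\end{thebibliography}

\end{document}
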